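\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}{\subseteq}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{A short proof of decoupling for smooth surfaces in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Yang that every smooth surface in $\R^3$ decouples into flat pieces, including its $\ell^2$ form for convex surfaces and its uniform form for polynomials. The only decoupling inequalities used are those of Bourgain and Demeter for nonvanishing curvature. Uniformity in the coefficients comes from a compactness argument, and the pieces can be taken to be triangles that partition the domain.
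\end{abstract}

\maketitle

\section{Introduction}

Consider the graph of a smooth function $\phi$ over $[-1,1]^2$, with no hypothesis on its curvature. Li and Yang \cite{LY} proved that the square can be covered by rectangles, on each of which $\phi$ is affine up to an error $\Gd$, in such a way that functions with frequencies $\Gd$-close to the graph decouple in $L^p$ for $2\le p\le4$. The purpose of this paper is to prove their theorem by a much shorter route. The exact statement is Theorem \ref{thm_main}; we begin with its history.

\subsection{Background}
Bourgain and Demeter proved $\ell^2$ decoupling for hypersurfaces with definite second fundamental form \cite{BD15}, and $\ell^p$ decoupling for those with nonzero Gaussian curvature \cite{BD17}. Planar curves whose curvature may vanish were treated in \cite{BGLSX}, and Yang \cite{Yang} obtained a bound that is uniform over polynomial curves of a given degree. For surfaces, the problem is phrased in terms of the following notion.

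\begin{defn}[$\Gd$-flatness]
A function $\phi$ is $\Gd$-flat over $S\sub\R^2$ if
$$
|\phi(v)-\phi(u)-\nabla\phi(u)\cdot(v-u)|\le\Gd\quad\text{for all }u,v\in S.
$$
\end{defn}

We write $\cN^\phi_\Gd(S)=\{(\xi,z):\xi\in S,\ |z-\phi(\xi)|\le\Gd\}$, and we define $f_S$ by $\widehat{f_S}=1_{S\times\R}\hat f$.

\begin{conj}[Bourgain-Demeter-Kemp \cite{BDK}]\label{conj}
For real-analytic $\phi$ and $0<\Gd<1$, the square $[-1,1]^2$ has a partition $\mathcal S$ into sets over which $\phi$ is $\Gd$-flat and for which \eqref{eq_lp} below holds.
\end{conj}

After partial results in \cite{BDK,Kemp,LY0}, the conjecture was settled in \cite{LY}. That proof rests on three uniform statements about polynomials of bounded degree:
\begin{enumerate}
\item[(i)] decoupling for polynomial curves \cite{Yang}, extended to rational functions;
\item[(ii)] decoupling for the sublevel sets $\{|H|<\sigma\}\sub\R^2$ \cite[Theorem 3.1]{LY};
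\item[(iii)] an approximation, with a power saving, of a polynomial with small Hessian determinant by a polynomial in one variable \cite[Theorem 3.2]{LY}.
\end{enumerate}
Guth, Maldague and Oh \cite{GMO} follow the same reduction in their $\ell^2$ theorem. Li and Yang later recast the argument as a general principle, derived (iii) from the \L ojasiewicz inequality, and reached hypersurfaces in $\R^4$ \cite{LY2,LY3}. These later proofs still pass through versions of (i)--(iii). The proof below needs none of the three.

\subsection{Main results}
By a \emph{triangulation} of a polygon we mean a finite family of closed nondegenerate triangles, with disjoint interiors, whose union is the polygon. The triangles need not meet edge to edge.

\begin{thm}\label{thm_main}
Let $\cF$ be a family of smooth real functions on $\R^2$ that is bounded in $C^k([-2,2]^2)$ for every $k$. For each $\phi\in\cF$ and $0<\Gd<1$ there are a triangulation $\cT_\Gd$ of $[-1,1]^2$ and a finite cover $\mathcal P_\Gd$ of $[-1,1]^2$ by rectangles with the following properties. Here $\mathcal S$ is either of the two families, and $\Ge>0$ is arbitrary.
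\begin{enumerate}
\item $\sum_{S\in\mathcal S}1_S\lesssim_{\cF,\Ge}\Gd^{-\Ge}$.
\item $\phi$ is $\Gd$-flat over every $S\in\mathcal S$.
\item If $2\le p\le4$ and $f\in L^p(\R^3)$ is Fourier supported in $\cN^\phi_\Gd([-1,1]^2)$, then
\begin{equation}\label{eq_lp}
\|f\|_p\lesssim_{\cF,\Ge}\Gd^{-\Ge}(\#\mathcal S)^{\frac12-\frac1p}\Big(\sum_{S\in\mathcal S}\|f_S\|_p^p\Big)^{\frac1p}.
\end{equation}
When $\phi$ is convex or concave on $[-1,1]^2$, we have moreover
\begin{equation}\label{eq_l2}
\|f\|_p\lesssim_{\cF,\Ge}\Gd^{-\Ge}\Big(\sum_{S\in\mathcal S}\|f_S\|_p^2\Big)^{\frac12}.
\end{equation}
\end{enumerate}
\end{thm}

Given a smooth function on $[-1,1]^2$, let $\cF$ consist of one smooth extension of it. This gives \cite[Theorem 1.3]{LY}. Taking for $\cF$ the polynomials of degree at most $d$ with coefficients in $[-1,1]$ gives the uniform theorem \cite[Theorem 1.4]{LY}. The choice $\mathcal S=\cT_\Gd$ gives Conjecture \ref{conj}, with a partition into triangles.

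\subsection{Main idea of proof}
We use the theorems of Bourgain and Demeter in the following form.

\begin{thm}[Bourgain-Demeter \cite{BD15,BD17}]\label{thm_BD}
Let $\Omega\sub\R^n$ be a compact interval ($n=1$) or a compact convex polygon ($n=2$), and let $A,m\ge1$. Suppose that $\|\psi\|_{C^3(\Omega)}\le A$ and $|\det D^2\psi|\ge1/A$ on $\Omega$. Let $U_j\sub\Omega$ be sets of diameter at most $A/m$, no more than $A$ of which meet any ball of radius $1/m$. If $F_j$ is Fourier supported in $\cN^\psi_{A/m^2}(U_j)\sub\R^{n+1}$ and $2\le p\le2+4/n$, then
$$
\Big\|\sum_jF_j\Big\|_p\lesssim_{\Omega,A,\Ge}m^{\Ge}(m^n)^{\frac12-\frac1p}\Big(\sum_j\|F_j\|_p^p\Big)^{\frac1p}.
$$
If $D^2\psi$ is definite, as it always is when $n=1$, then the right-hand side may be replaced by $m^\Ge(\sum_j\|F_j\|_p^2)^{1/2}$.
\end{thm}

This is the same input as in \cite[Theorem 1.5]{LY} and \cite{Yang}. The usual statement has the cubes of a grid in place of the $U_j$, and ours follows by splitting each $F_j$ among the $O_A(1)$ cubes that meet $U_j$. Uniformity in $p$ comes from interpolation. Uniformity in $\psi$ comes from the reduction to quadrics in \cite[Section 7]{BD15}. That reduction iterates the fact that, on a cube of side $m^{-2/3}$, the function $\psi$ is within $O_A(m^{-2})$ of a quadratic whose Hessian and inverse Hessian are $O_A(1)$.

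\subsubsection{One polynomial at a time}
Taylor approximation reduces the problem to polynomials. Fix a single polynomial. If its Hessian determinant is not identically zero, then it vanishes on one fixed algebraic curve. Planar decoupling covers this curve by triangles $T$ of small area, at a cost $|T|^{-\Ge}$ for each. Elsewhere the surface is curved, so Theorem \ref{thm_BD} can finish the job. If the determinant is identically zero, then the graph is a cylinder, and planar decoupling cuts it into much flatter strips. In both cases we may choose the pieces as small as we like, so every constant that depends on the polynomial is absorbed by an $\Ge$-power.

\subsubsection{Compactness}
A decomposition made for one polynomial also works for all nearby polynomials. Normalised polynomials form a compact set, so finitely many decompositions serve for all of them. This replaces (i) and (ii).

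\subsubsection{Area and flatness}
We now rescale each unfinished triangle and repeat. A step of the first kind is paid for by the decrease in area, and a step of the second kind by the gain in flatness. We stop once the piece is about $\Gd$-flat. Steps of the first kind cannot occur once the area is below $\Gd$, because the normalised Hessian determinant is then too small. Each kind therefore costs $\Gd^{-\Ge}$ in total. We never have to convert a small determinant into a gain in flatness, and this removes (iii).

\subsubsection{Relation to earlier work}
Several parts of the plan are taken from \cite{LY}: separating the curved region, projecting the rest to the plane, cylindrical decoupling, rescaling, and the two reductions in Section \ref{sec_conj}. Those reductions, the Taylor approximation and the removal of the dependence on $\Ge$, are credited there to Stovall and to Zahl respectively. Planar decoupling along the zero set of the curvature already appears in \cite{BDK,Kemp,LY0}. Compactness has been used to obtain uniform statements about polynomial curves by de Dios Pont \cite{dD}, and the use of the \L ojasiewicz inequality on the space of coefficients in \cite{LY2} is close to it in spirit. What is new here, as far as we know, is the compactness argument for a single decoupling step, the separate accounting of area and flatness, and the use of nested triangulations.

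\subsection{Open problems}
The compactness argument gives no explicit constants, and it would be interesting to make it effective. We also do not obtain the bounded overlap and the lower bounds on widths proved in \cite{LY2,LY3}. In higher dimensions there are two obstacles: the zero set of the Hessian determinant may be saddle-shaped, and a polynomial with vanishing Hessian determinant need not define a cylinder.

\subsection{Notation}
\begin{enumerate}
\item We write $a\lesssim b$ for $a\le Cb$, with subscripts showing what $C$ depends on. The length or area of $S$ is $|S|$. The linear terms of a polynomial are its terms of degree at most $1$.
\item For a compact convex set $K$, put $K^*=K+2(K-K)$, using Minkowski sums. This operation preserves inclusions and commutes with affine maps. For an interval or a parallelogram, it is the concentric dilation by $5$.
\item $\Delta\sub[-1,1]^2$ is a fixed equilateral triangle of area $1$ centred at the origin. For a triangle $T$, we let $\lambda_T$ be an affine map with $\lambda_T\Delta=T$. Its Jacobian has absolute value $|T|$.
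\end{enumerate}

\emph{Outline of the paper.} Section \ref{sec_conj} reduces Theorem \ref{thm_main} to an $\ell^2$ decoupling for polynomials, Theorem \ref{thm_poly}. Section \ref{sec_ingredients} lists the ingredients of the latter. The planar ones are proved in Section \ref{sec_planar}, and Theorem \ref{thm_poly} itself in Section \ref{sec_poly}. Section \ref{sec_hessian} contains the proof of a classical fact about Hessians.

\section{Proof of the main theorem}\label{sec_conj}

\subsection{$\Ge$-dependent triangulations}
We first allow the triangulation to depend on $\Ge$.

\begin{thm}\label{thm_eps}
Let $\cF$ be as in Theorem \ref{thm_main} and $0<\Ge\le1$. There is $C_\Ge\ge1$, depending only on $\cF$ and $\Ge$, with the following property. For $\phi\in\cF$ and $0<\Gd<1$, there is a triangulation $\cT$ of $[-1,1]^2$ such that $\phi$ is $\Gd$-flat over $\tau^*$ for each $\tau\in\cT$, and
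\begin{equation}\label{eq_eps}
\Big\|\sum_{\tau\in\cT}F_\tau\Big\|_p\le C_\Ge\Gd^{-3\Ge}(\#\cT)^{\frac12-\frac1p}\Big(\sum_{\tau\in\cT}\|F_\tau\|_p^p\Big)^{\frac1p}
\end{equation}
whenever $2\le p\le4$ and $F_\tau$ is Fourier supported in $\cN^\phi_\Gd(\tau^*)$. If $\phi$ is convex or concave on $[-1,1]^2$, the right-hand side may be replaced by $C_\Ge\Gd^{-3\Ge}(\sum_\tau\|F_\tau\|_p^2)^{1/2}$.
\end{thm}

We measure the flatness of $\phi$ on a triangle $T$ by
$$
h_\phi(T)=\sup_{\xi,u,v\in T^*}|(u-v)^tD^2\phi(\xi)(u-v)|.
$$
The following facts are immediate from the definition and Taylor's theorem.
\begin{enumerate}
\item[(H1)] $h_\phi(T)$ increases with $T$, and $h_{\phi\circ\lambda}(T)=h_\phi(\lambda T)$ for invertible affine $\lambda$. It is a seminorm in $\phi$, and a norm on polynomials without linear terms.
\item[(H2)] $\phi$ is $\frac12h_\phi(T)$-flat over $T^*$.
\item[(H3)] Cut $T$ into $m^2$ congruent triangles $\tau$ by lines parallel to its sides. Then $h_\phi(\tau)\le m^{-2}h_\phi(T)$, since $\tau^*-\tau^*=m^{-1}(T^*-T^*)$.
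\item[(H4)] $|\det D^2\phi|^{1/2}\le h_\phi(\Delta)$ on $\Delta$, since $\Delta^*-\Delta^*$ contains the unit disc.
\end{enumerate}

\begin{defn}
A triangle $T$ is $(\phi,\eta)$-curved if
$$
|T|\,|\det D^2\phi|^{1/2}\ge\eta\,h_\phi(T)\quad\text{everywhere on }T^*.
$$
\end{defn}

This property is unchanged by affine changes of variables and by multiplying $\phi$ by a nonzero constant. The heart of the paper is the next theorem, which holds whatever the sign of the curvature.

\begin{thm}[Decoupling into flat or curved triangles]\label{thm_poly}
For $d\ge2$ and $\Ge>0$ there is $\eta=\eta(d,\Ge)\in(0,1)$ with the following property. Let $Q$ be a triangle, $\phi$ a polynomial of degree at most $d$ with $h_\phi(Q)\le1$, and $0<\Gd<1$. Then $Q$ has a triangulation such that:
\begin{enumerate}
\item each of its triangles $T$ is $(\phi,\eta)$-curved or satisfies $h_\phi(T)\le\Gd/\eta$;
\item if $2\le p\le6$ and $G_T$ is Fourier supported in $\cN^\phi_\Gd(T^*)$, then
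$$
\Big\|\sum_TG_T\Big\|_p^2\le\eta^{-2}\Gd^{-2\Ge}\sum_T\|G_T\|_p^2.
$$
\end{enumerate}
\end{thm}

\subsection{Theorem \ref{thm_eps} implies Theorem \ref{thm_main}}
\begin{proof}
Given $\Gd$, let $k=k(\Gd)$ be the largest positive integer with $k\le1/\Gd$ and $C_{1/k}\le\Gd^{-1/k}$, or $k=1$ if there is none. Let $\cT_\Gd$ be the triangulation from Theorem \ref{thm_eps} with $\Ge=1/k$. The constant in \eqref{eq_eps} is then at most $K:=C_1\Gd^{-4/k}$. Since $k(\Gd)\to\infty$ as $\Gd\to0$, we have $K\lesssim_{\cF,\Ge}\Gd^{-\Ge}$ for every $\Ge>0$.

For $\tau\in\cT_\Gd$, let $R_\tau\supseteq\tau$ be the rectangle erected on a longest side of $\tau$, with the same height as $\tau$. Put $\mathcal P_\Gd=\{R_\tau\}$. As $|R_\tau|=2|\tau|$, at most two triangles give the same rectangle. Also $R_\tau\sub\tau+(\tau-\tau)$, which lies in the interior of $\tau^*$. In particular (2) holds.

Suppose that $\xi$ lies in $M$ of the rectangles. Take $F\ne0$ in $L^2$ with Fourier support in a tiny ball about $(\xi,\phi(\xi))$. Apply \eqref{eq_eps} with $p=2$, setting $F_\tau=F$ for $M$ corresponding triangles and $F_\tau=0$ otherwise. We get $M\le KM^{1/2}$, which proves (1).

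Finally, $1_{\tau\times\R}$ is a product of the indicators of three half-spaces. By the theorem of M.~Riesz, it is a Fourier multiplier on $L^p$, $2\le p\le4$, with norm bounded by an absolute constant. We have $f=\sum_\tau f_\tau$, so Theorem \ref{thm_eps} with $F_\tau=f_\tau$ gives (3) for $\cT_\Gd$. Since $f_\tau=(f_{R_\tau})_\tau$, we have $\|f_\tau\|_p\lesssim\|f_{R_\tau}\|_p$, and (3) for $\mathcal P_\Gd$ follows.
\end{proof}

\subsection{Theorem \ref{thm_poly} implies Theorem \ref{thm_eps}}
\begin{proof}
Constants in this proof may depend on $\cF$ and $\Ge$. If $\Gd\gtrsim1$, a grid of $O(1)$ small triangles and the triangle inequality suffice, so we assume that $\Gd$ is small. The concave case follows from the convex case for $-\cF$ by reflection.

\underline{Step 1: Approximation.}
Cut $[-1,1]^2$ into $O(\Gd^{-2\Ge})$ congruent right triangles $Q$ of diameter at most $\Gd^\Ge$. Then $Q^*\sub[-2,2]^2$. Put $d=\lceil2/\Ge\rceil+1$ and pick $\xi_Q\in Q$. On $Q^*$, the Taylor polynomial of degree $d$ at $\xi_Q$ approximates $\phi$ and $D^2\phi$ to within $O(\Gd^{\Ge(d-1)})=O(\Gd^2)$. Let $P=P_Q$ be this polynomial plus $\frac\Gd2|\xi-\xi_Q|^2$. For small $\Gd$,
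\begin{equation}\label{eq_taylor}
|P-\phi|\le\Gd\quad\text{and}\quad0\le D^2(P-\phi)\le2\Gd\,\mathrm{Id}\qquad\text{on }Q^*.
\end{equation}
Since $Q^*$ has small diameter, it follows that $h_{P-\phi}(Q)\le\Gd$ and $h_P(Q)\le1$.

\underline{Step 2: The triangulation.}
Apply Theorem \ref{thm_poly} to $P$ on $Q$ at the scale $2\Gd$. For each resulting triangle $T$, let $m_T$ be the least positive integer with $m_T^2\ge h_P(T)/\Gd$, and cut $T$ into $m_T^2$ triangles $\tau$ as in (H3). These triangles, for all $Q$ and $T$, form $\cT$. We have $h_\phi(\tau)\le h_P(\tau)+h_{P-\phi}(Q)\le2\Gd$, so $\phi$ is $\Gd$-flat over $\tau^*$.

By \eqref{eq_taylor}, the function $G_T=\sum_{\tau\sub T}F_\tau$ is Fourier supported in $\cN^P_{2\Gd}(T^*)$. The Cauchy-Schwarz inequality in $Q$ and Theorem \ref{thm_poly} give
\begin{equation}\label{eq_coarse}
\Big\|\sum_\tau F_\tau\Big\|_p^2\lesssim\Gd^{-4\Ge}\sum_T\|G_T\|_p^2.
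\end{equation}

\underline{Step 3: Applying Theorem \ref{thm_BD}.}
We claim that
\begin{equation}\label{eq_fine}
\|G_T\|_p^2\lesssim\Gd^{-\Ge}(m_T^2)^{1-\frac2p}\Big(\sum_{\tau\sub T}\|F_\tau\|_p^p\Big)^{\frac2p},
\end{equation}
and that $\|G_T\|_p^2\lesssim\Gd^{-\Ge}\sum_{\tau\sub T}\|F_\tau\|_p^2$ if $\phi$ is convex. Write $h=h_P(T)$. If $h\le2\Gd/\eta$, then $m_T\lesssim1$ and both bounds are trivial.

Otherwise $T$ is $(P,\eta)$-curved, and $m_T^2\le4h/\Gd\le4/\Gd$. Let $\psi$ be $h^{-1}P\circ\lambda_T$ with its linear terms removed. Then $h_\psi(\Delta)=1$, so $\|\psi\|_{C^3(\Delta^*)}\lesssim1$ by equivalence of norms. Moreover $|\det D^2\psi|\ge\eta^2$ on $\Delta^*$. One affine map of $\R^3$ takes each $\cN^P_{2\Gd}(\tau^*)$, $\tau\sub T$, into $\cN^\psi_{8/m_T^2}(\lambda_T^{-1}\tau^*)$. Theorem \ref{thm_BD}, with $\Omega=\Delta^*$ and $m=m_T$, now gives \eqref{eq_fine}. If $\phi$ is convex, then $D^2P\ge0$ on $T$ by \eqref{eq_taylor}. Hence $D^2\psi$ is positive definite on $\Delta$, and so on the connected set $\Delta^*$. The $\ell^2$ part of Theorem \ref{thm_BD} then applies, and the claim is proved.

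Insert \eqref{eq_fine} into \eqref{eq_coarse} and use H\"older's inequality in $T$. Since $\sum_Tm_T^2=\#\cT$, this yields \eqref{eq_eps}. In the convex case we just sum the $\ell^2$ bounds.
\end{proof}

\emph{Remark.} An inequality containing $\#\cT$ becomes weaker when needless pieces are added. The proof takes no advantage of this. There is no cardinality factor in \eqref{eq_coarse}, and the one in \eqref{eq_fine} counts the canonical caps of a nondegenerate surface.

\section{Ingredients of the proof of Theorem \ref{thm_poly}}\label{sec_ingredients}

\subsection{Decoupling with weights}
Our pieces have very different sizes, so each is given its own cost.

\begin{defn}
Finitely many closed sets $E_j\sub\R^3$ \emph{decouple with weights $w_j$} if
$$
\Big\|\sum_jF_j\Big\|_p^2\le\sum_jw_j\|F_j\|_p^2
$$
for all $2\le p\le6$ and all $F_j\in L^p(\R^3)$ Fourier supported in $E_j$.
\end{defn}

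The property survives shrinking the sets, increasing the weights, and applying one invertible affine map to all the sets. We also use three rules.
\begin{enumerate}
\item[(W1)] \emph{Unions.} If each of $N$ families decouples, then so does their union, with all weights multiplied by $N$. In particular, any $N$ sets decouple with weights $N$.
\item[(W2)] \emph{Refinement.} Suppose that the $E_j$ decouple with weights $w_j$, and that for each $j$ some subsets $E_{jk}\sub E_j$ decouple with weights $w_{jk}$. Then all the $E_{jk}$ together decouple with weights $w_jw_{jk}$.
\item[(W3)] \emph{Cylinders.} If planar sets $E_j$ satisfy the analogous inequality in $\R^2$, then the sets $E_j\times\R$ decouple with the same weights.
\end{enumerate}
Rule (W1) is the Cauchy-Schwarz inequality, and (W2) follows by substitution. For (W3), apply the planar inequality with the third variable fixed, and then the triangle inequality in $L^{p/2}(\R)$.

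\subsection{Decoupling near a fixed planar curve}
Each of the next two statements concerns a single curve and asserts no uniformity. They are proved in Section \ref{sec_planar}.

\begin{lem}\label{lem_graph}
Let $g$ be real-analytic and not affine on an open interval containing the compact interval $J$. For any $A\ge1$ and $\Ge>0$, we can cut $J$ into finitely many intervals $I$ of length at most $1/A$ so that the sets
$$
E_I=\{(x,y):x\in I^*,\ |y-g(x)|\le A|I|^2\}\times\R
$$
decouple with weights $A^{-1}|I|^{-\Ge}$.
\end{lem}

\begin{prop}\label{prop_zero}
Let $H$ be a nonzero real polynomial on $\R^2$ and let $\Ge>0$. There are a triangulation of $\Delta$ and weights $w_T\ge2$ with which the sets $T^*\times\R$ decouple, such that $w_T\le|T|^{-\Ge}$ whenever $H$ has a zero in $T^*$.
\end{prop}

\subsection{Polynomials with vanishing Hessian determinant}
The last ingredient is a special case of the cylinder theorem of Hartman and Nirenberg \cite{HN}. We recall its short proof in Section \ref{sec_hessian}.

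\begin{lem}\label{lem_cylinder}
A polynomial $\psi$ on $\R^2$ without linear terms and with $\det D^2\psi\equiv0$ has the form $g(x)$ in suitable orthonormal coordinates $(x,y)$.
\end{lem}

\section{Decoupling near a fixed planar curve}\label{sec_planar}

\subsection{Analytic graphs}
\begin{proof}[Proof of Lemma \ref{lem_graph}]
By analyticity, $g''$ has a finite number $k$ of zeros in $J$. Around them choose disjoint intervals $I$, each a neighbourhood of its zero in $J$. Take them so short that $g$ is defined on $I^*$, that $|I|\le1/A$, and that $2k+1\le A^{-1}|I|^{-\Ge}$. These intervals are now fixed.

The rest of $J$ consists of at most $k+1$ intervals, each having a compact neighbourhood on which $g''\ne0$. Cut each of them into $m$ equal intervals $I$, with $m$ large. By Theorem \ref{thm_BD} with $n=1$ and by (W3), each such family of $m$ sets $E_I$ decouples with weights $Cm^{\Ge/2}$, where $C$ is independent of $m$.

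Counting each short interval as a family with one member, we have at most $2k+1$ families. By (W1), their union decouples with weights $2k+1$ for the short intervals and $(2k+1)Cm^{\Ge/2}$ for the others. The latter have length at most $|J|/m$, so the lemma follows on taking $m$ large enough.
\end{proof}

\subsection{Zero sets of polynomials}
\begin{proof}[Proof of Proposition \ref{prop_zero}]
\underline{Step 1: The shape of the zero set.}
We may assume that $H$ has no repeated factor. View $H$ as a polynomial in $y$. Its leading coefficient, and its discriminant if its degree is positive, are nonzero polynomials in $x$. Let $X$ be the finite set of their real zeros. For $x\notin X$, the polynomial $H(x,\cdot)$ has constant degree and simple roots. By the implicit function theorem, the zero set of $H$ over each component of $\R\setminus X$ is a finite union of disjoint real-analytic graphs. Let $N-1$ be the number of points of $X$ plus the total number of graphs.

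\underline{Step 2: Covering by parallelograms.}
To each point of $X$ and each graph we assign a family of parallelograms $R$ such that
\begin{equation}\label{eq_family}
\text{the sets $R^*\times\R$ decouple with weights $(5N)^{-1}|R|^{-\Ge}\ge1$.}
\end{equation}
Note that a single parallelogram of sufficiently small area is such a family.

To $a\in X$ assign $[a-r,a+r]\times[-1,1]$. Fix $r>0$ so small that these rectangles are disjoint and each satisfies \eqref{eq_family}.

Next consider a graph $y=g(x)$ over a component $W$ of $\R\setminus X$. Let $J$ be the compact interval of those $x\in W\cap[-1,1]$ at distance at least $r$ from $X$. We ignore the graph if $J$ has no interior. If $g$ is affine, assign to it the single parallelogram $\{x\in J,\ |y-g(x)|\le s\}$ with $s>0$ small.

If $g$ is not affine, let $B\ge1$ bound $|g''|$ on a neighbourhood of $J$, and apply Lemma \ref{lem_graph} with a large $A\ge\max(9B,5N)$. Let $L_I$ be the first-order Taylor polynomial of $g$ at the midpoint of $I$, and put
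$$
R_I=\{(x,y):x\in I,\ |y-L_I(x)|\le B|I|^2\}.
$$
We have $|g-L_I|\le B|I|^2/8$ on $I$ and $|g-L_I|\le4B|I|^2$ on $I^*$. Thus $R_I$ contains a vertical neighbourhood of the graph over $I$, and $R_I^*\times\R\sub E_I$. Also $|R_I|=2B|I|^3\le|I|$. Hence the $R_I$ satisfy \eqref{eq_family} when $A$ is large.

Distinct graphs over $J$ are a positive distance apart. So if each $s$ is small and each $A$ is large, all our parallelograms have disjoint interiors.

\underline{Step 3: Triangulation.}
Each $R\cap\Delta$ is a convex polygon with at most seven sides. If it has interior, cut it into at most five triangles. Let $\Gamma$ be the closure of the part of $\Delta$ outside all the parallelograms. This part lies over the intervals $J$, at a positive vertical distance from all the graphs, so $H$ has no zero on $\Gamma$. Cut the polygonal set $\Gamma$ into triangles $T$ so small that $H$ has no zero on any $T^*$. Say there are $M$ of these.

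Including the triangles in $\Gamma$, we have at most $N$ families. By (W1), (W2) and \eqref{eq_family}, all the sets $T^*\times\R$ together decouple, with weight $|R|^{-\Ge}$ if $T\sub R$ and weight $2NM$ if $T\sub\Gamma$. In the first case $5N\le|R|^{-\Ge}\le|T|^{-\Ge}$, as required.
\end{proof}

\section{Proof of uniform decoupling for polynomials}\label{sec_poly}
We fix $d$ and $\Ge$, and prove Theorem \ref{thm_poly}.

\subsection{A single step}
\begin{prop}\label{prop_step}
There is $\eta=\eta(d,\Ge)\in(0,1)$ with the following property. For each polynomial $\psi$ of degree at most $d$ with $h_\psi(\Delta)=1$, there are a triangulation of $\Delta$ and weights $2\le w_T\le1/\eta$ with which the sets $\cN^\psi_\eta(T^*)$ decouple, and one of the following holds:
\begin{enumerate}
\item[(A)] $|\det D^2\psi|\ge\eta^2$ at some point of $\Delta$, and $w_T\le|T|^{-\Ge}$ for every $T$ that is not $(\psi,\eta)$-curved;
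\item[(B)] $w_T\le h_\psi(T)^{-\Ge}$ for every $T$.
\end{enumerate}
\end{prop}

\begin{proof}
After a shear of $\R^3$, we may assume that $\psi$ has no linear terms. By (H1), the polynomials in question then form the unit sphere of a finite-dimensional normed space, which is compact. The conclusion only becomes weaker when $\eta$ decreases. It is therefore enough to fix $\psi_0$ on the sphere and find an $\eta$ that works for all $\psi$ near $\psi_0$. Put $H=\det D^2\psi_0$.

\underline{Case 1: $H\not\equiv0$.}
Take the triangulation and the weights from Proposition \ref{prop_zero}. The sets $\cN^\psi_\eta(T^*)\sub T^*\times\R$ decouple for every $\psi$ and $\eta$. Now $H$ is nonzero at some point of $\Delta$, and it is bounded away from zero on each of the finitely many compact sets $T^*$ on which it has no zero. The same is true of $\det D^2\psi$, uniformly for $\psi$ near $\psi_0$. Since $h_\psi(T)\le1$, these triangles are $(\psi,\eta)$-curved when $\eta$ is small. Thus (A) holds.

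\underline{Case 2: $H\equiv0$.}
By Lemma \ref{lem_cylinder}, we may write $\psi_0=g(x)$, where $g$ is not affine. Apply Lemma \ref{lem_graph} to $g$ on the projection $J$ of $\Delta$ to the $x$-axis, with $A\ge3$ large. The part of $\Delta$ over each interval $I$ is a convex polygon with at most five sides. Cut it into at most three triangles $T$, and put $w_T=|I|^{-\Ge}$. When $A$ is large, we have $w_T\ge2$ and
$$
h_{\psi_0}(T)\le25|I|^2\max_{J^*}|g''|\le\tfrac12|I|.
$$
There are only finitely many intervals. So for $\psi$ near $\psi_0$ and small $\eta$, we have $h_\psi(T)\le|I|$ and
$$
\cN^\psi_\eta(T^*)\sub\{(x,y,z):x\in I^*,\ |z-g(x)|\le|I|^2\}.
$$
With $y$ and $z$ interchanged, the last set lies in $E_I$. By (W1) and (W2), the sets $\cN^\psi_\eta(T^*)$ decouple with weights $3A^{-1}|I|^{-\Ge}\le w_T$. Thus (B) holds.

In both cases the finitely many weights do not depend on $\psi$, so $w_T\le1/\eta$ for small $\eta$.
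\end{proof}

\subsection{Iteration}
\begin{proof}[Proof of Theorem \ref{thm_poly}]
Let $\eta$ be as in Proposition \ref{prop_step}. By affine invariance we may assume that $Q=\Delta$. Then $|\det D^2\phi|\le1$ on $\Delta$, by (H4).

Call a triangle $T\sub\Delta$ \emph{finished} if it is $(\phi,\eta)$-curved or $h_\phi(T)\le\Gd/\eta$. Starting from $\Delta$, we subdivide every unfinished triangle $T$ as follows. Put $h=h_\phi(T)>\Gd/\eta$, apply Proposition \ref{prop_step} to
$$
\psi=h^{-1}\phi\circ\lambda_T,
$$
and carry the triangulation and its weights to $T$ by $\lambda_T$. We call the resulting triangles $T'$ the children of $T$. The map $(\xi,z)\mapsto(\lambda_T\xi,hz)$ takes the $\eta$-neighbourhood of the graph of $\psi$ to the $\eta h$-neighbourhood of the graph of $\phi$, and $\eta h>\Gd$. Hence the sets $\cN^\phi_\Gd(T'^*)\sub\cN^\phi_\Gd(T^*)$ decouple with weights $2\le w_{T'}\le1/\eta$.

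We say that $T$ has type A if (A) holds for $\psi$, and type B otherwise. Observe that
$$
|\det D^2\psi|^{1/2}=\frac{|T|}h\,|\det D^2\phi|^{1/2}\circ\lambda_T\le\frac{|T|}h\quad\text{on }\Delta,
$$
so a triangle of type A has $|T|\ge\eta h>\Gd$. For every unfinished child $T'$ we therefore have
\begin{align}
&\text{type A:}&|T|&>\Gd,&w_{T'}&\le\big(|T|/|T'|\big)^\Ge,\label{eq_A}\\
&\text{type B:}&h_\phi(T)&>\Gd,&w_{T'}&\le\big(h_\phi(T)/h_\phi(T')\big)^\Ge.\label{eq_B}
\end{align}
The lower bounds for $|T|$ and $h_\phi(T)$ hold whether or not $T$ has an unfinished child.

Consider a chain $\Delta=T_0\supseteq T_1\supseteq\dots\supseteq T_n$ in which each triangle is a child of the preceding one. We claim that
\begin{equation}\label{eq_chain}
w_{T_1}w_{T_2}\cdots w_{T_n}\le\eta^{-2}\Gd^{-2\Ge}.
\end{equation}
Let $j<n$ be the last index for which $T_j$ has type A, if there is one. The step from $T_j$ contributes at most $1/\eta$. The triangles $T_1,\dots,T_j$ are unfinished, and area decreases along the chain. So by \eqref{eq_A}, the earlier steps of type A contribute at most
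$$
\prod_{i<j}\Big(\frac{|T_i|}{|T_{i+1}|}\Big)^\Ge=|T_j|^{-\Ge}\le\Gd^{-\Ge}.
$$
Thus all the steps of type A together contribute at most $\eta^{-1}\Gd^{-\Ge}$. The quantity $h_\phi$ does not increase along the chain either, and $h_\phi(T_0)\le1$. The same argument with \eqref{eq_B} gives the same bound for the steps of type B, which proves \eqref{eq_chain}.

Every weight is at least $2$, so \eqref{eq_chain} bounds $n$. The process therefore ends with a triangulation of $\Delta$ by finished triangles, which is (1). By repeated use of (W2), the corresponding sets $\cN^\phi_\Gd(T^*)$ decouple with weights equal to the products in \eqref{eq_chain}. This is (2).
\end{proof}

\section{Polynomials with vanishing Hessian determinant}\label{sec_hessian}

\begin{proof}[Proof of Lemma \ref{lem_cylinder}]
If $\psi_{xx}\equiv\psi_{yy}\equiv0$, then $\psi_{xy}\equiv0$ and $\psi=0$. Otherwise, after possibly exchanging the variables, there is a point at which $\psi_{xx}\ne0$. Near it, $u=\psi_x$ and $y$ form a system of coordinates. In these coordinates, the derivative of $\psi_y$ with respect to $y$ is $\psi_{yy}-\psi_{xy}^2/\psi_{xx}=0$. So locally $\psi_y=k(u)$ for a smooth function $k$.

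Return to the coordinates $(x,y)$ and differentiate this identity in $x$, to get $u_y=k'(u)u_x$. The local level curve $\{u=c\}$ thus has the constant tangent direction $(-k'(c),1)$, and is a line segment. Since $u$ is a polynomial, it equals $c$ on the whole line containing this segment. The lines for different values of $c$ cannot meet, so they are parallel and $k'$ is a constant $a$.

It follows that the polynomial $\psi_y-a\psi_x$ is constant on an open set, and hence everywhere. The constant is zero because $\nabla\psi(0)=0$. Therefore $\psi$ is constant in the direction $(-a,1)$, and a rotation completes the proof.
\end{proof}

\end{document}
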